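\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zb}{\bar z}

\title{Comment on the Time-Redshift Relation of Carmeli et al.\\
in a Universe without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $\Lambda$CDM time-redshift relation extends to a sharp two-sided inequality
for inhomogeneous, anisotropic universes with compact slices of constant mean
curvature. In every such universe with effective matter parameter
$\Omega \ge .30$, $\Omega_\Lambda \le .70$, and $H_0 \le 70$ km/sec/Mpc, the
relation of Carmeli et al.\ overestimates the lookback time by more than 500
million years at all mean redshifts $\zb \ge .8$.
\end{abstract}

\vspace{.1in}
In 2006 Carmeli, Hartnett, and Oliveira \cite{Carmeli} proposed that light
arriving today with redshift $z$ has emission time $t_C$ and lookback time $L_C$
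given by
\begin{align}\label{eq:Carmeli}
t_C(z) = \frac{2H_0^{-1}}{1+(1+z)^2}\,, \qquad L_C(z) = H_0^{-1} - t_C(z).
\end{align}
Macdonald \cite{Macdonald} tested this against the flat $\Lambda$CDM relation
that follows from Gr{\o}n's solution \cite{Gron}:
\begin{align}\label{eq:Gron}
t(z) = \frac{2H_0^{-1}}{3\,\Omega_\Lambda^{1/2}}
\sinh^{-1}\left[\left(\frac{\Omega_\Lambda}{\Omega_M}\right)^{\!1/2}
(1+z)^{-3/2}\right].
\end{align}
With $H_0 = 72$ km/sec/Mpc, $\Omega_M = .26$, and $\Omega_\Lambda = .74$, he
found that Eq.~(\ref{eq:Gron}) exceeds $t_C$ by more than 500 Myr for
$1 \le z \le 4.5$.

That test concerns one model with one set of parameters. With $H_0 = 68$,
$\Omega_M = .31$, and $\Omega_\Lambda = .69$, the difference at $z=1$ is only 84
Myr. And the test leaves open whether Eq.~(\ref{eq:Carmeli}) might hold in a
lumpy or anisotropic universe.

Energy conditions are known to bound the lookback time
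\cite{Visser,Santos,Cattoen}, and the uncertainty of the time-redshift relation
has been quantified \cite{Boylan,Turner}. These works assume a Robertson-Walker
metric. R\"as\"anen treated the redshift for metrics near Robertson-Walker
\cite{RasanenNear}, and argued that in a statistically homogeneous and isotropic
universe it follows the average expansion \cite{RasanenDust,Rasanen}. He
describes the latter argument as qualitative.

This comment shows that Eq.~(\ref{eq:Gron}) is the extreme case of an inequality
which needs no symmetry, exact or statistical, and no bound on the density
contrast, shear, or spatial curvature. The failure of Eq.~(\ref{eq:Carmeli}) in
all these universes follows from it.

Consider a smooth solution of Einstein's equation with cosmological constant
$\Lambda$ on $(0,t_0]\times\Sigma$, where $\Sigma$ is a closed connected
three-manifold of any size. Write
\begin{align}\label{eq:metric}
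ds^2 = -N^2dt^2 + \gamma_{ij}\,dx^i dx^j, \qquad
\frac{\partial_t\gamma_{ij}}{2N} = H\gamma_{ij} + \sigma_{ij}\,,
\end{align}
with $\sigma$ trace free. We assume that the slices have constant mean
curvature, so that $H$ depends only on $t$.

Let $\av{\cdot}$ be the volume average over a slice, and scale $t$ so that
$\av{N}=1$. Then $t$ advances at the mean rate of the clocks at rest in the
slices. If $V(t)$ is the volume of a slice, then $a = (V(t)/V(t_0))^{1/3}$
satisfies $\dot a/a = H$. We assume $a\to0$ as $t\to0$, so that $t_0$ is the age
of the universe, and $H_0 = H(t_0) > 0$. Set $L = t_0-t$ and
$\Omega_\Lambda = \Lambda/3H_0^2$.

Let $\rho$ and $P$ be the energy density and mean principal pressure of the
matter, measured by observers at rest in the slices. We assume that for some
constant $\Omega>0$, the effective matter parameter,
\begin{align}\label{eq:matter}
\frac{8\pi G}{3}\,\av{N(\rho+3P)} \ \ge\ \frac{\Omega H_0^2}{a^3}\,.
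\end{align}

To interpret Eq.~(\ref{eq:matter}), let $\mu$ be the conserved rest mass per unit
volume of a slice, and let $\Omega_M = 8\pi G\av{\mu}/3H_0^2$ today. Dust,
collisionless particles, and fluids with nonnegative pressure and internal energy
obey $\rho+3P \ge \mu$, however they move. Radiation only increases $\rho+3P$.
So if $\av{N\mu} \ge (1-\varepsilon)\av{\mu}$ on every slice, then
Eq.~(\ref{eq:matter}) holds with $\Omega = (1-\varepsilon)\Omega_M$. (In a weak
field $N-1$ is the Newtonian potential. It is typically of order $10^{-5}$, even
where the density contrast is enormous.)

Label each light ray by its point and direction of arrival on the slice $t_0$.
Let $\E$ be the average over these points, by volume, and over all directions.
Let $z$ be the redshift of a ray from the slice $t$ to the slice $t_0$, for
emitters and observers at rest in the slices. Define the mean redshift $\zb$ of
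the slice $t$ by
\begin{align}\label{eq:mean}
(1+\zb)^{-3} = \E\left[(1+z)^{-3}\right].
\end{align}
The space of rays is connected, so some actual ray has $z=\zb$.

We compare with the Friedmann model having parameters $H_0$, $\Omega$,
$\Omega_\Lambda$, and $\Omega_K = 1-\Omega-\Omega_\Lambda$. Its time-redshift
relation is
\begin{align}\label{eq:star}
t_*(z) = \int_0^{1/(1+z)} \frac{db}{\sqrt{F(b)}}\,, \qquad
F(b) = H_0^2\left(\frac{\Omega}{b} + \Omega_K + \Omega_\Lambda b^2\right),
\end{align}
where we require $F>0$ on $(0,1]$. For $\Omega_K=0$ this is Eq.~(\ref{eq:Gron})
with $\Omega_M=\Omega$. Call $\delta = t_*(0)-t_0$ the age deficit. There are two
results.

\medskip\noindent
(A) \emph{The age deficit is nonnegative, and on every slice}
\begin{align}\label{eq:A}
t_*(\zb) - \delta \ \le\ t \ \le\ t_*(\zb).
\end{align}
\emph{Whatever the value of $\delta$, the left inequality says that}
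\begin{align}\label{eq:look}
L \ \le\ t_*(0) - t_*(\zb).
\end{align}

\noindent
(B) \emph{Suppose also that $\Omega_\Lambda\ge0$ and $\Omega_K \ge 0$, and that
$\rho+3P\ge0$ and $|N-1|\le\varepsilon\le\frac12$ everywhere. Then the redshifts
of individual rays satisfy}
\begin{align}\label{eq:B}
\E\left[(t-t_*(z))^2\right]^{1/2} \ \le\ \delta + (t+\delta)B,
\end{align}
\emph{where}
\begin{align}\label{eq:Bdef}
B^2 = \frac94\left(\frac{\varepsilon L}{2} + (1+4\varepsilon)\,\delta\right)
\left(\frac1t + \frac{\Lambda L}{3}\right).
\end{align}

\medskip
By (A), if the present age is within $\delta$ of the $\Lambda$CDM age, then so is
the age at every mean redshift. By (B), the $\Lambda$CDM relation also holds
approximately along most rays when $\varepsilon$ and $\delta/t$ are small.

Neither side of Eq.~(\ref{eq:A}) can be improved under our hypotheses. The
Friedmann model itself, on a compact quotient, has $\delta=0$ and gives equality.
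For $\delta>0$, fix $0<a_1<1$ and take the Robertson-Walker solutions
\[
\dot a^2 = F(a) + H_0^2\,a_1^{\,n}\,(a^{-n}-1), \qquad n>0.
\]
They contain an extra fluid with $\rho+3P = n\rho > 0$, so they satisfy
Eq.~(\ref{eq:matter}). As $n\to\infty$, dominated convergence gives
$\delta\to\int_0^{a_1}F^{-1/2}db$, and $t\to t_*(\zb)-\delta$ for all $a\ge a_1$.

The proofs start from two known identities, which we rederive in the form needed.
The first is due to Chernov and Nemirovski \cite[Sec.~3]{Chernov}. Let $\E_t$ be
the average over points and directions on the slice $t$. Then for any continuous
function $f$ of the ray,
\begin{align}\label{eq:Liouville}
\E\left[(1+z)^{-3}f\right] = a^3\,\E_t[f].
\end{align}

Indeed, light rays are the orbits of the Hamiltonian $N\omega$, where
$\omega = (\gamma^{ij}k_ik_j)^{1/2}$ is the photon energy. The flow preserves
$d^3x\,d^3k$ and commutes with rescaling of $k$. It carries the region
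$\omega\le1$ at time $t$ to the region $\omega\le(1+z)^{-1}$ at time $t_0$. The
integrals of $f$ over these regions are $\frac{4\pi}{3}V(t)\,\E_t[f]$ and
$\frac{4\pi}{3}V(t_0)\,\E[(1+z)^{-3}f]$. Equating them gives
Eq.~(\ref{eq:Liouville}). With $f=1$ we get, exactly,
\begin{align}\label{eq:za}
1+\zb = 1/a.
\end{align}

The second identity is the averaged Raychaudhuri equation. Buchert
\cite{Buchert} gave it for comoving slices, where it contains the variance of the
expansion rate. Reiris \cite{Reiris} gave it, with $\Lambda=0$, for our slices
and our time $t$, where that term is absent. Put
\[
\lambda = \Lambda/3, \qquad m = \Omega H_0^2, \qquad
U = |\sigma|^2 + 4\pi G(\rho+3P),
\]
with $|\sigma|^2 = \sigma_{ij}\sigma^{ij}$. Raychaudhuri's equation for the
normals to the slices is
\begin{align}\label{eq:lapse}
3\dot H = \Delta N - N\,(3H^2 - 3\lambda + U).
\end{align}
The average of $\Delta N$ is zero. Thus
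\begin{align}\label{eq:Ray}
\frac{\ddot a}{a} = \dot H + H^2 = \lambda - \frac{m}{2a^3} - X,
\qquad X := \frac{\av{NU}}{3} - \frac{m}{2a^3}\,.
\end{align}
By Eq.~(\ref{eq:matter}),
\begin{align}\label{eq:X}
X \ \ge\ \tfrac13\av{N|\sigma|^2} \ \ge\ 0.
\end{align}

We now prove (A), by the kind of comparison that Visser \cite{Visser} used in the
homogeneous case. Let $Q = \dot a^2 - F(a)$. Then $Q=0$ today, and
Eq.~(\ref{eq:Ray}) gives $\dot Q = -2a\dot aX$. On any interval $(t_1,t_0]$ where
$\dot a>0$ we therefore have $a\le1$ and $Q\ge0$. There
$\dot a^2 \ge \min_{(0,1]}F > 0$. So $\dot a$ cannot vanish in the past, and we
may regard $Q$, $X$, and $t$ as functions of $a\in(0,1]$, with
\begin{align}\label{eq:Q}
dQ/da = -2aX \le 0, \qquad Q\ge0.
\end{align}
By Eq.~(\ref{eq:za}),
\begin{align}\label{eq:deficit}
t_*(\zb) - t = \int_0^a\left[\frac{1}{\sqrt{F(b)}}
- \frac{1}{\sqrt{F(b)+Q(b)}}\right]db.
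\end{align}
The integrand is nonnegative, and at $a=1$ the integral is $\delta$. This proves
(A).

The proof of (B) has three steps. The first shows that the age deficit controls
the shear over the whole history of the universe:
\begin{align}\label{eq:budget}
\int_0^{t_0}\frac{X}{H^2}\,dt \ \le\ \frac52\,\delta.
\end{align}
Define
\[
\Psi(a) = \int_0^a\frac{db}{\sqrt{F(b)+Q(a)}} - t(a).
\]
Then $\Psi(1)=\delta$. Also $\Psi\ge0$, because $Q(b)\ge Q(a)$ for $b\le a$. When
we differentiate $\Psi$, the contribution of the upper limit cancels $dt/da$, and
Eq.~(\ref{eq:Q}) leaves
\[
\frac{d\Psi}{da} = aX\int_0^a\frac{db}{(F(b)+Q(a))^{3/2}}\,.
\]
Since $\Omega_K$, $\Omega_\Lambda$, and $Q$ are nonnegative, for $b\le a$ we have
\[
F(b)+Q(a) \le \frac ab\,\bigl(F(a)+Q(a)\bigr) = \frac ab\,\dot a^2 .
\]
So the last integral is at least $\frac25\,a/\dot a^3$, and
$d\Psi/dt \ge \frac25X/H^2$. Integration gives Eq.~(\ref{eq:budget}).

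The second step finds how fast the redshifts spread. Let $\nu$ be the unit
direction of a ray. Hamilton's equations give $dx/dt = N\nu$ and
$d(N\omega)/dt = \partial_t(N\omega)$. By Eq.~(\ref{eq:metric}), these imply
\[
\frac{d}{dt}\ln(a\omega) = -g, \qquad
g := (N-1)H + N\sigma(\nu,\nu) + \nu\cdot\nabla N.
\]
Along each ray put
\[
\psi = \bigl[a\,(1+z)\bigr]^{-3/2}, \qquad\text{so that}\quad
\psi(t_0)=1, \quad \dot\psi = \tfrac32\,\psi g.
\]
(By Eq.~(\ref{eq:Liouville}), $\psi^2$ is the density of $\E_t$ with respect to
$\E$. Taking the square root of a density is the Hellinger device of statistics.)
Equation~(\ref{eq:Liouville}) with $f=g^2$ gives
\begin{align}\label{eq:speed}
\E[\dot\psi^2] = \tfrac94\,v^2, \qquad v^2 := \E_t[g^2].
\end{align}
This turns an average along deflected rays into an average over one slice.

Over the sphere of directions, $\sigma(\nu,\nu)^2$ has mean
$\frac{2}{15}|\sigma|^2$ and $(\nu\cdot\nabla N)^2$ has mean
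$\frac13|\nabla N|^2$. The cross terms in $g^2$ have mean zero. Hence
\begin{align}\label{eq:v1}
v^2 = H^2\av{(N-1)^2} + \tfrac13\av{|\nabla N|^2}
+ \tfrac{2}{15}\av{N^2|\sigma|^2}.
\end{align}
We have assumed nothing about $\nabla N$, but Eq.~(\ref{eq:lapse}) controls it.
Multiply that equation by $1-N$, average, and use $\av{N}=1$:
\[
\av{|\nabla N|^2} + 3(H^2-\lambda)\av{(N-1)^2} = \av{N(1-N)U}.
\]
Substitute this in Eq.~(\ref{eq:v1}), and use $U\ge0$ and
Eqs.~(\ref{eq:Ray}) and (\ref{eq:X}):
\begin{align}
v^2 &= \lambda\av{(N-1)^2} + \tfrac13\av{N(1-N)U}
+ \tfrac{2}{15}\av{N^2|\sigma|^2} \notag\\
&\le \lambda\varepsilon^2 + \varepsilon\left(\frac{m}{2a^3}+X\right)
+ \frac25(1+\varepsilon)X \notag\\
&\le \frac{\varepsilon}{2}\,H^2 + \frac25(1+4\varepsilon)X. \label{eq:v2}
\end{align}
The last line uses $\varepsilon\le\frac12$ and
$H^2 \ge F(a)/a^2 \ge m/a^3+\lambda$.

The third step integrates. Equations~(\ref{eq:budget}) and (\ref{eq:v2}) give
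\begin{align}\label{eq:int1}
\int_t^{t_0}\frac{v^2}{H^2}\,dt' \ \le\
\frac{\varepsilon L}{2} + (1+4\varepsilon)\,\delta.
\end{align}
By Eq.~(\ref{eq:Ray}), $\dot H \le \lambda-H^2$. So the positive quantity
$h = H-\sqrt\lambda$ satisfies $\dot h\le-h^2$ on $(0,t_0]$, which forces
$h(t)\le1/t$. Since $H_0\ge\sqrt\lambda$,
\begin{align}\label{eq:int2}
\int_t^{t_0}H^2\,dt' \ \le\ \lambda L + H(t) - H_0 \ \le\ \lambda L + \frac1t\,.
\end{align}
Apply Minkowski's inequality with Eq.~(\ref{eq:speed}), and then the
Cauchy-Schwarz inequality with Eqs.~(\ref{eq:int1}) and (\ref{eq:int2}):
\begin{align}\label{eq:psi}
\E\Bigl[\,\sup_{t\le t'\le t_0}(\psi(t')-1)^2\Bigr]^{1/2}
\ \le\ \frac32\int_t^{t_0}v\,dt' \ \le\ B.
\end{align}

It remains to convert redshifts to times. Regard $t_*$ as a function of
$u = (1+z)^{-3/2}$. It vanishes at $u=0$, and its derivative is
$\frac23(bF(b))^{-1/2}$ with $b = u^{2/3}$. This is positive and decreasing, so
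$t_*$ is increasing and concave in $u$. Therefore multiplying $u$ by $\psi$
changes $t_*$ by at most the fraction $|\psi-1|$. Since
$(1+z)^{-3/2} = \psi\,(1+\zb)^{-3/2}$, Eq.~(\ref{eq:A}) now gives
\[
|t-t_*(z)| \ \le\ \delta + |\psi-1|\,t_*(\zb) \ \le\ \delta + (t+\delta)\,|\psi-1|.
\]
With Eq.~(\ref{eq:psi}), this proves (B).

The order $\sqrt\delta$ in Eq.~(\ref{eq:B}) cannot be improved. On a torus take
$N=1$ and $\gamma = a^2(e^{2\beta}dx_1^2 + e^{-2\beta}dx_2^2 + dx_3^2)$. Let
$\beta$ be $s$ times a fixed smooth function of $L$ which passes from 0 to 1 in a
short recent interval. Let $a$ solve Eq.~(\ref{eq:Ray}) with
$X = |\sigma|^2/3 = 2\dot\beta^2/3$, and define the stress tensor by Einstein's
equation. Then Eq.~(\ref{eq:matter}) is an equality. As $s\to0$ we have
$Q=O(s^2)$, and so $\delta = O(s^2)$. But for earlier emission and arrival
direction $\nu$,
\[
a\,(1+z) = \left(e^{-2s}\nu_1^2 + e^{2s}\nu_2^2 + \nu_3^2\right)^{1/2},
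\]
which varies over the sky by an amount of order $s$.

We return to Eq.~(\ref{eq:Carmeli}). With Macdonald's parameters and $\Omega=.26$,
his calculation and Eq.~(\ref{eq:A}) give
\[
t - t_C(\zb) \ >\ 500\text{ Myr} - \delta \qquad (1\le\zb\le4.5)
\]
in every universe of our class. The homogeneous flat model, with $\delta=0$, is
his result.

For lookback times we need no information about $\delta$, and only one-sided
information about the parameters. For $b\le1$,
\[
F(b)/H_0^2 = 1 + \Omega\,(b^{-1}-1) - \Omega_\Lambda(1-b^2)
\]
increases with $\Omega$ and decreases with $\Omega_\Lambda$. Suppose that
$\Omega\ge\Omega_1$ and $\Omega_\Lambda\le1-\Omega_1$, where $0<\Omega_1<1$. Put
$x=1+\zb$. Then Eq.~(\ref{eq:look}) gives
\begin{align}\label{eq:d}
H_0\bigl(L_C(\zb)-L\bigr) \ \ge\ d(x) := 1 - \frac{2}{1+x^2} - \tau(1) + \tau(x),
\end{align}
where
\[
\tau(x) = \frac{2}{3\sqrt{1-\Omega_1}}\,
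\sinh^{-1}\left[\left(\frac{1-\Omega_1}{\Omega_1}\right)^{\!1/2}x^{-3/2}\right].
\]

On any interval in $x\ge1$, the function $d$ is smallest at an endpoint. For
$d'(x)$ has the sign of
\begin{align}\label{eq:sign}
16\,(\Omega_1x^3 + 1 - \Omega_1) - (x+1/x)^4.
\end{align}
This vanishes at $x=1$. Its second derivative with respect to $x^3$ is
\[
-\tfrac49\,x^{-6}\,(x^4 - 2x^2 + 10x^{-2} + 7x^{-4}),
\]
which is negative: $x^4\ge2x^2$ if $x^2\ge2$, and $10x^{-2}>2x^2$ otherwise. So
the expression (\ref{eq:sign}) is concave in $x^3$, and for $x>1$ it can change
sign only once, from positive to negative.

It is thus enough to substitute the endpoints in Eq.~(\ref{eq:d}). The table
gives $d/H_0$ there, to within 1 Myr, for the largest $H_0$ allowed in each row.
($H_0$ is in km/sec/Mpc, so that $H_0^{-1}$ is $977.8$ Gyr divided by the entry.)

\begin{center}
\begin{tabular}{ccc|c|c|c}
$\Omega\ge$ & $\Omega_\Lambda\le$ & $H_0\le$ & range of $\zb$
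& endpoints (Myr) & $L_C-L$ exceeds\\ \hline
.26 & .74 & 72 & $1.1$ to $3.9$    & 509, 503   & 500 Myr\\
.28 & .72 & 74 & $.9$ to $8$       & 509, 521   & 500 Myr\\
.30 & .70 & 70 & $.8$ to $\infty$  & 552, 501   & 500 Myr\\
.31 & .69 & 68 & $.7$ to $\infty$  & 526, 643   & 500 Myr\\
.31 & .69 & 68 & $2$ to $5$        & 1037, 1035 & 1000 Myr
\end{tabular}
\end{center}

\noindent
In each row the flat $\Lambda$CDM model with the limiting parameters attains the
endpoint values. The Planck values $H_0=67.4$, $\Omega_M=.315$,
$\Omega_\Lambda=.685$ \cite{Planck} fall in the last two rows if
$\varepsilon\le.015$. (They were fitted within $\Lambda$CDM, and serve here as an
illustration.) In those rows $t-t_C(\zb)$ changes by more than a billion years
between $\zb=0$ and $\zb=2$. So no shift of the origin of time can bring the
error of $t_C$ under 500 Myr at both epochs.

The failure is not confined to a few rays, even without the extra hypotheses of
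(B). Take the parameters of the last two rows, for which $\tau(1)<.95529$ and
$H_0\times500\text{ Myr}<.03478$. If a ray has $L_C(z)\le L+500$ Myr, then by
Eq.~(\ref{eq:look})
\[
\frac{2}{(1+z)^2} \ >\ \frac{2}{1+(1+z)^2} \ >\ .0099 + \tau(x).
\]
By Eq.~(\ref{eq:mean}) and Markov's inequality, the fraction of such rays is at
most
\[
\left[\frac{2}{x^2\,(.0099+\tau(x))}\right]^{3/2}.
\]
This decreases to zero as $x$ grows, since $x^{3/2}\tau(x)$ is increasing by the
concavity noted above. Substituting $\tau(6)=.0813$ and $\tau(10)=.0378$ bounds
it by $.48$ and $.28$. Equation~(\ref{eq:Carmeli}) therefore overestimates the
lookback time by more than 500 Myr on most lines of sight when $\zb\ge5$, and on
at least 72\% of them when $\zb\ge9$.

\end{document}
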